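\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}_{\ge0}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Kinf}{\mathcal{K}_\infty}
\newcommand{\KL}{\mathcal{KL}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\hP}{\hat\Phi}
\newcommand{\fin}{\hfill$\bullet$}
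\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Sharp dissipation rates for noise-to-state stability of stochastic differential equations with persistent noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines the rates $\alpha$ for which a dissipation inequality $\LL[V]\le-\alpha(V)+\sigma(|\Sigma|)$ implies noise-to-state stability of a stochastic differential equation. Mateos-N\'u\~nez and Cort\'es proved the implication for convex rates, and it has been stated in the literature for all rates of class $\Kinf$. We show that a locally Lipschitz rate guarantees noise-to-state stability in probability if and only if $\int_1^\infty \dd r/(r\alpha(r))<\infty$. When the integral diverges, we construct a time-invariant planar system that satisfies the inequality and whose state tends to infinity in probability along a sequence of times, for every nonzero constant noise intensity. The statement for all $\Kinf$ rates is therefore false. We also give a necessary and sufficient condition for noise-to-state stability of any generalized moment $\E[\Phi(V)]$. Finally, we compute the worst-case tail of $V$ within a factor of four for every locally Lipschitz rate, and exactly when the rate is also convex or concave.
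\end{abstract}

\section{Introduction}

The solutions of a stochastic differential equation (SDE) cannot be expected to converge to an equilibrium at which the noise persists. One can ask instead that, at each time, the state be bounded in probability or in $p$th moment by a decaying function of the initial condition plus a function of the noise intensity $|\Sigma|$. This property is noise-to-state stability (NSS). Its usual certificate is a function $V\ge0$ on which the generator satisfies
\begin{equation}\label{eq:intro}
\LL[V]\le-\alpha(V)+\sigma(|\Sigma|).
\end{equation}
For ordinary differential equations (ODEs), any rate $\alpha$ of class $\Kinf$ gives input-to-state stability~\cite{SW}. For SDEs the shape of $\alpha$ matters, because rescaling $V$ to improve the rate creates a second-order term over which \eqref{eq:intro} gives no control. Our goal is to find exactly which rates suffice.

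\emph{Literature review:} NSS goes back to Deng and Krsti\'c~\cite{DK}, and linear rates are treated by Deng, Krsti\'c and Williams~\cite[Th.~4.1]{DKW}. Mateos-N\'u\~nez and Cort\'es~\cite[Th.~3.6]{MC} use Jensen's inequality to bound $\E[V]$ when $\alpha$ is convex and $\Sigma$ is continuous. They deduce NSS in probability with respect to a closed set, and $p$th moment NSS if the lower bound on $V$ is also convex~\cite[Cor.~3.9]{MC}. Convex rates grow at least linearly, so sublinear dissipation is not covered.

Stronger criteria have been stated. Cui, Jiang and Sontag~\cite[Th.~3.1]{CJS} assert that any rate of class $\K$ gives NSS in probability for small covariances. The criterion of Liu, Zhang and Jiang~\cite[Th.~1]{LZJ} for stochastic input-to-state stability, as quoted and extended in~\cite[Sec.~V-A]{MNGPT}, admits any rate of class $\Kinf$. We show that these statements do not hold in that generality.

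In probability theory, Pemantle and Rosenthal~\cite{PR} showed that negative drift alone does not bound moments uniformly in time, and found the sharp additional condition on the increments. Further uniform moment bounds, which also restrict the fluctuations of the process, appear in~\cite{GC,KP}. We impose no such restriction and look for the sharp condition on the drift. Two of our tools have precedents there. Timing rare excursions so that they accumulate at a prescribed instant, and then concatenating such episodes, is the idea of~\cite[Sec.~3, Ex.~2]{PR}. Time-dependent concave transforms of a Lyapunov function are used for subgeometric drift conditions by Douc, Fort, Moulines and Soulier~\cite{DFMS}.

\emph{Statement of contributions:} The contributions are threefold. First, we prove that \eqref{eq:intro} implies NSS in probability whenever
\[
\int_1^\infty\frac{\dd r}{r\,\alpha(r)}<\infty ,
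\]
and we give a companion condition under which $\E[\Phi(V)]$ obeys an NSS estimate. No convexity of $\alpha$ or $\Phi^{-1}$, and no continuity of $\Sigma$, is required. Second, we prove that both conditions are necessary among locally Lipschitz rates, already for time-invariant planar systems with constant $\Sigma$. For instance, $\log^2(1+r)$ is a valid rate and $\log(1+r)$ is not. The rate $r^\gamma$ at infinity, with $\gamma<1$, controls $\E[V^q]$ exactly when $q<\gamma$. Third, we determine the largest tail of $V$ that is compatible with \eqref{eq:intro}, exactly for convex and for concave rates and within a factor of four in general. In the convex case this also gives the optimal noise gain in~\cite[Th.~3.6]{MC}.

\emph{Organization:} Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:suff} proves the stability results and Section~\ref{sec:nec} proves that their hypotheses are necessary. Section~\ref{sec:opt} deals with optimal constants, and Section~\ref{sec:concl} gathers conclusions and open questions.

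\section{Preliminary notions}\label{sec:prelim}

\subsection{Notational conventions}
We write $|\cdot|$ for the Euclidean norm of a vector and the Frobenius norm of a matrix, and $|x|_\U$ for the distance from $x$ to a closed set $\U\subseteq\R^n$. We set $r\wedge s=\min\{r,s\}$ and $r^+=\max\{r,0\}$. The letters $c,c',C,C'$ denote positive constants that may change from line to line.

\subsection{Comparison functions and concave majorants}
A function $\Rp\to\Rp$ is of class $\K$ if it is continuous, strictly increasing and zero at zero, and of class $\Kinf$ if it is also unbounded. A continuous function $\mu(r,s)$ is of class $\KL$ if it is of class $\K$ in $r$ and decreases to zero as $s\to\infty$.

For $\Phi\in\Kinf$, let $\hP$ be its least concave majorant on $\Rp$. If $\limsup_{r\to\infty}\Phi(r)/r=\infty$, then $\hP\equiv\infty$. Otherwise $\hP\in\Kinf$, the quotient $\hP(r)/r$ is nonincreasing, and
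\begin{equation}\label{eq:rep}
\hP(r)=\int_{(0,\infty]}(r\wedge R)\,\nu(\dd R),
\end{equation}
where $\nu$ is the measure for which $\nu((R,\infty])$ is the right derivative of $\hP$ at $R$.

\subsection{Stochastic differential equations}
Let $B$ be a standard Brownian motion and consider
\begin{equation}\label{eq:sde}
\dd x=f(x,t)\,\dd t+G(x,t)\Sigma(t)\,\dd B,\qquad x(t_0)=x_0\in\R^n .
\end{equation}
The coefficients $f$ and $G$ are measurable, locally bounded, and locally Lipschitz in $x$ uniformly on bounded time intervals. The matrix $\Sigma$ is measurable and locally essentially bounded. We assume that solutions exist for all $t\ge t_0$, which is automatic if \eqref{eq:intro} holds with $V$ radially unbounded. For $V\in C^2$, It\^o's formula says that $V(x(t))$ is a continuous semimartingale with drift
\[
\LL[V](x,t)=\nabla V(x)^Tf(x,t)+\tfrac12\operatorname{trace}\big(\Sigma(t)^TG(x,t)^T\nabla^2V(x)G(x,t)\Sigma(t)\big).
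\]
We also use Tanaka's formula~\cite[Ch.~VI, Th.~1.2]{RY}: for a continuous semimartingale $Z$ there is a continuous nondecreasing process $\Lambda$ such that
\begin{equation}\label{eq:tanaka}
\dd(Z\wedge1)=\mathbf 1_{\{Z\le1\}}\,\dd Z-\dd\Lambda .
\end{equation}

\section{Noise-to-state stability via nonconvex dissipation rates}\label{sec:suff}

In this section we introduce two conditions on the rate and show that they imply the following properties, which are those of~\cite[Def.~3.1]{MC}. Throughout, $\|\Sigma\|_t=\esssup_{t_0\le s\le t}|\Sigma(s)|$.

\begin{definition}[Noise-to-state stability]
The system \eqref{eq:sde} is \emph{NSS in probability} with respect to $\U$ if, for each $\epsilon>0$, there are $\mu\in\KL$ and $\theta\in\K$ such that
\[
\PP\big\{|x(t)|_\U>\mu(|x_0|_\U,t-t_0)+\theta(\|\Sigma\|_t)\big\}\le\epsilon
\]
for all $x_0$ and $t\ge t_0$. It is \emph{$p$th moment NSS} with respect to $\U$ if there are $\mu\in\KL$ and $\theta\in\K$ such that $\E[|x(t)|_\U^p]\le\mu(|x_0|_\U,t-t_0)+\theta(\|\Sigma\|_t)$ for all $x_0$ and $t\ge t_0$.
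\end{definition}

\begin{definition}[Noise-dissipative function with a given rate]\label{def:diss}
Let $\alpha\in\K$. A function $V\in C^2(\R^n;\Rp)$ is \emph{noise-dissipative with rate $\alpha$} for \eqref{eq:sde} if, for some $\sigma\in\K$,
\begin{equation}\label{eq:diss}
\LL[V](x,t)\le-\alpha(V(x))+\sigma(|\Sigma(t)|)\qquad\text{for all }x\in\R^n,\ t\ge t_0 .
\end{equation}
\end{definition}

The noise-dissipative Lyapunov functions of~\cite{MC} are those with a convex rate. The quotient $w/\alpha(w)$ is the time scale on which a value $w$ of $V$ dissipates. We need its running maximum,
\[
\tau_\rho(h)=\max_{\rho\le w\le h}\frac{w}{\alpha(w)},\qquad h\ge\rho>0 .
\]
Our conditions on $\alpha\in\K$ and $\Phi\in\Kinf$ are
\begin{gather}
\int_1^\infty\frac{\dd h}{h\,\alpha(h)}<\infty,\tag{P}\label{P}\\
\hP\text{ is finite}\quad\text{and}\quad\int_1^\infty\frac{\hP(h)}{h}\,\dd\tau_1(h)<\infty.\tag{M}\label{M}
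\end{gather}
Note that \eqref{P} forces $\alpha\in\Kinf$. By Fubini's theorem, for $R\ge\rho$,
\begin{equation}\label{eq:fubini}
R\int_R^\infty\frac{\tau_\rho(h)}{h^2}\,\dd h
=\frac{\rho}{\alpha(\rho)}+\int_\rho^\infty\frac{h\wedge R}{h}\,\dd\tau_\rho(h)
=\tau_\rho(R)+R\int_R^\infty\frac{\dd\tau_\rho(h)}{h}.
\end{equation}

\begin{lemma}[Relations between the two conditions]\label{le:tau}
Let $\alpha\in\K$ and $\rho>0$.
\begin{enumerate}
\item The function $\tau_\rho$ is Lipschitz, and $0\le\tau_\rho'\le1/\alpha$ almost everywhere.
\item Condition \eqref{P} is equivalent to $\int_1^\infty h^{-1}\dd\tau_1(h)<\infty$.
\item If \eqref{M} holds, then $\int_\rho^\infty h^{-1}\hP(h)\,\dd\tau_\rho(h)<\infty$.
\item Condition \eqref{P} holds if and only if \eqref{M} holds for some $\Phi\in\Kinf$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\rho\le h\le w\le h'$ we have $w/\alpha(w)\le h'/\alpha(h)\le\tau_\rho(h)+(h'-h)/\alpha(h)$, which gives (i). One implication of (ii) follows from (i). The other follows from \eqref{eq:fubini} with $R=\rho=1$, since $\tau_1(h)\ge h/\alpha(h)$.

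For (iii), if $\tau_1$ is bounded then so is $\tau_\rho$, and the integrand is bounded. Otherwise $\tau_\rho(h)=\tau_1(h)$ for all large $h$.

By (ii), \eqref{M} implies \eqref{P}. Conversely, under \eqref{P} the measure $h^{-1}\dd\tau_1(h)$ is finite. Hence there are $R_k\ge2^k$ such that $1\wedge(h/R_k)$ has integral at most $2^{-k}$ with respect to it. The function $\Phi(h)=\sum_{k\ge1}1\wedge(h/R_k)$ is concave, is of class $\Kinf$, and satisfies \eqref{M}.
\end{proof}

The basic estimate replaces Jensen's inequality by a truncation of $V$ at a level that moves with time.

\begin{lemma}[Truncated moments]\label{le:trunc}
Let $V$ be noise-dissipative with rate $\alpha\in\K$, and let $\kappa\ge\sigma(\|\Sigma\|_t)$. For $R\ge\rho>0$, define $H_0\ge R$ by $\int_R^{H_0}h^{-1}\tau_\rho(h)\,\dd h=t-t_0$. Then
\begin{equation}\label{eq:trunc}
\E\big[V(x(t))\wedge R\big]\le\Big(R\wedge\frac{R\,V(x_0)}{H_0}\Big)+\rho+\kappa R\int_R^\infty\frac{\tau_\rho(h)}{h^2}\,\dd h .
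\end{equation}
\end{lemma}

\begin{proof}
Since $\tau_\rho\ge\rho/\alpha(\rho)$, the number $H_0$ is well defined. Let $H$ solve $\dot H=-H/\tau_\rho(H)$ on $[t_0,t]$ with $H(t)=R$, so that $H(t_0)=H_0$. We have
\[
\alpha(w)\ge\frac{w-\rho}{\tau_\rho(H)}\qquad\text{for }0\le w\le H.
\]
Indeed, this is trivial for $w\le\rho$, and follows from the definition of $\tau_\rho$ for $w\ge\rho$. Hence, on $\{Z\le1\}$, the drift of $Z(s)=V(x(s))/H(s)$ is at most
\[
\frac1H\Big(\kappa-\alpha(V)+\frac{V}{\tau_\rho(H)}\Big)\le\frac1H\Big(\kappa+\frac{\rho}{\tau_\rho(H)}\Big).
\]
The right-hand side is deterministic and $Z\wedge1$ is bounded. So \eqref{eq:tanaka}, localization and the substitution $h=H(s)$ give
\[
\E[Z(t)\wedge1]\le (Z(t_0)\wedge1)+\int_R^{H_0}\frac{\kappa\tau_\rho(h)+\rho}{h^2}\,\dd h .
\]
Multiplying by $R$ yields \eqref{eq:trunc}.
\end{proof}

The next result extends~\cite[Th.~3.6]{MC} to the largest possible class of rates, as Section~\ref{sec:nec} will show.

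\begin{theorem}[NSS dynamics of noise-dissipative functions]\label{th:main}
Let $V$ be noise-dissipative with rate $\alpha\in\K$ for \eqref{eq:sde}.
\begin{enumerate}
\item If \eqref{P} holds, then for each $\epsilon>0$ there are $\mu\in\KL$ and $\theta\in\Kinf$, depending only on $\alpha$ and $\epsilon$, such that for all $x_0$ and $t\ge t_0$,
\[
\PP\big\{V(x(t))>\mu(V(x_0),t-t_0)+\theta(\sigma(\|\Sigma\|_t))\big\}\le\epsilon .
\]
\item If \eqref{M} holds for $\Phi\in\Kinf$, then there are $\mu\in\KL$ and $\theta\in\Kinf$, depending only on $\alpha$ and $\Phi$, such that for all $x_0$ and $t\ge t_0$,
\[
\E\big[\Phi(V(x(t)))\big]\le\mu(V(x_0),t-t_0)+\theta(\sigma(\|\Sigma\|_t)).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with (ii). Write $r=V(x_0)$, $s=t-t_0$ and $\kappa=\sigma(\|\Sigma\|_t)$. By Lemma~\ref{le:tau}(iv), $\alpha$ is unbounded, so we can take $\rho>0$ with $\alpha(\rho)\ge\kappa$. Define
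\[
I_\rho(R,r,s)=
\begin{cases}
0,&R<\rho,\\
R\wedge(Rr/H_0),&\rho\le R<\infty,\\
r\exp(-s/\sup\tau_\rho),&R=\infty .
\end{cases}
\]
We claim that, for every $R\in(0,\infty]$,
\begin{equation}\label{eq:allR}
\E[V(x(t))\wedge R]\le I_\rho(R,r,s)+2(\rho\wedge R)+\kappa\int_\rho^\infty\frac{h\wedge R}{h}\,\dd\tau_\rho(h).
\end{equation}
For $R<\rho$ this is trivial. For $\rho\le R<\infty$ it follows from \eqref{eq:trunc}, \eqref{eq:fubini} and $\kappa\rho/\alpha(\rho)\le\rho$. The case $R=\infty$ follows by monotone convergence, because $\log(H_0/R)\ge s/\sup\tau_\rho$.

Integrating \eqref{eq:allR} against the measure $\nu$ of \eqref{eq:rep} and using $\Phi\le\hP$, we obtain
\begin{equation}\label{eq:explicit}
\E[\Phi(V(x(t)))]\le\mu_\rho(r,s)+\Gamma_\rho(\kappa),
\end{equation}
where
\[
\mu_\rho(r,s)=\int I_\rho(R,r,s)\,\nu(\dd R),\qquad
\Gamma_\rho(\kappa)=2\hP(\rho)+\kappa\int_\rho^\infty\frac{\hP(h)}h\,\dd\tau_\rho(h).
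\]
The quantity $\Gamma_\rho(\kappa)$ is finite by Lemma~\ref{le:tau}(iii). The function $I_\rho$ is nondecreasing in $r$, nonincreasing in $s$, and at most $r\wedge R$. Thus $\mu_\rho$ has the same monotonicity, and $\mu_\rho(r,s)\le\hP(r)$.

As $s\to\infty$ we have $H_0\to\infty$, so $I_\rho\to0$ for each finite $R$. If $\nu(\{\infty\})>0$, then $\hP(h)/h$ is bounded away from zero. In that case \eqref{M} makes $\tau_\rho$ bounded, and $I_\rho\to0$ for $R=\infty$ too. By dominated convergence, $\mu_\rho(r,s)\to0$.

It remains to remove the dependence on $\rho$. Let $U(r,s,\kappa)$ and $\theta_0(\kappa)$ be the infima of $\mu_\rho(r,s)+\Gamma_\rho(\kappa)$ and of $\Gamma_\rho(\kappa)$, respectively, over all $\rho>0$ with $\alpha(\rho)\ge\kappa$. Both are nondecreasing in $\kappa$. For each fixed $\rho$ we have $\limsup_{\kappa\downarrow0}\theta_0(\kappa)\le2\hP(\rho)$, so $\theta_0(\kappa)\to0$ as $\kappa\downarrow0$. Moreover, $U\le\hP(r)+\theta_0(\kappa)$ and $\lim_{s\to\infty}U\le\theta_0(\kappa)$. Lemma~\ref{le:KL} now gives (ii).

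To show (i), take $\Phi$ from Lemma~\ref{le:tau}(iv) and the gains $\mu,\theta$ from (ii). By Markov's inequality, with probability at least $1-\epsilon$,
\[
V(x(t))\le\Phi^{-1}\big((\mu+\theta)/\epsilon\big)\le\Phi^{-1}(2\mu/\epsilon)+\Phi^{-1}(2\theta/\epsilon).\qedhere
\]
\end{proof}

\begin{corollary}[Lyapunov criteria for NSS]\label{co:nss}
Let $V$ be noise-dissipative with rate $\alpha$, and suppose that $\alpha_1(|x|_\U^p)\le V(x)\le\alpha_2(|x|_\U^p)$ for some $p>0$ and $\alpha_1,\alpha_2\in\Kinf$.
\begin{enumerate}
\item If \eqref{P} holds, the system is NSS in probability with respect to $\U$.
\item If \eqref{M} holds for $\Phi=\alpha_1^{-1}$, the system is $p$th moment NSS with respect to $\U$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{th:main} together with $|x(t)|_\U^p\le\alpha_1^{-1}(V(x(t)))$ and $V(x_0)\le\alpha_2(|x_0|_\U^p)$. For (i), use also that $\psi(r+s)\le\psi(2r)+\psi(2s)$ for $\psi\in\K$.
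\end{proof}

\begin{example}[Convex, power and logarithmic rates]\label{ex:rates}
If $\alpha$ is convex, then $\tau_1$ is constant and \eqref{M} only asks that $\Phi(r)=O(r)$ at infinity. This includes $\Phi(r)=r$ and every concave $\Phi$, which are the cases treated in~\cite{MC}.

Suppose that $\alpha(r)=r^\gamma$ for large $r$, with $0<\gamma<1$. Then $\tau_1(h)=h^{1-\gamma}$ for large $h$. Condition \eqref{P} holds, and \eqref{M} holds for $\Phi(r)=r^q$ exactly when $q<\gamma$. If $\alpha(r)=(\log r)^\gamma$ for large $r$, then \eqref{P} holds exactly when $\gamma>1$. No bounded rate satisfies \eqref{P}.\fin
\end{example}

\section{Necessity of the conditions on the rate}\label{sec:nec}

Here we show that neither condition of Theorem~\ref{th:main} can be weakened. The examples have scalar noise, and one dissipation inequality is valid for all of its intensities.

\begin{theorem}[Dissipative systems that are not NSS]\label{th:nec}
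Let $\alpha\in\K$ be locally Lipschitz and let $\Phi\in\Kinf$. Consider time-invariant systems
\begin{equation}\label{eq:planar}
\dd x=f(x)\,\dd t+G(x)\,\varsigma\,\dd B,\qquad x\in\R^2,\quad t\ge0,
\end{equation}
where $\varsigma\in\R$ is constant, $f$ and $G$ are locally Lipschitz, and $f(0)=0$. Require that, for some $C>0$ and some smooth, positive definite, radially unbounded $V$,
\begin{equation}\label{eq:planardiss}
\LL[V](x)\le-\alpha(V(x))+C\varsigma^2\qquad\text{for all }x\in\R^2,\ \varsigma\in\R .
\end{equation}
\begin{enumerate}
\item If \eqref{P} fails, there is such a system with the following property. For every $\varsigma\ne0$ and every initial condition with nonzero second coordinate, $|x(t_n)|\to\infty$ in probability along some deterministic sequence $t_n\to\infty$.
\item If \eqref{M} fails and $\varsigma\neq0$ is given, there is such a system whose solution from $x_0=(0,1)$ satisfies $\sup_t\E[\Phi(V(x(t)))]=\sup_t\E[\Phi(|x(t)|)]=\infty$.
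\end{enumerate}
Both conclusions also hold for scalar time-varying systems that satisfy the growth and Lipschitz conditions of~\cite[Assumption~2.1]{MC}.
\end{theorem}

The mechanism is as follows. Strong noise lifts the state to a height $h$ with probability of order $1/h$ per unit time. If the noise is then switched off at that height, the state stays there for a time of order $h/\alpha(h)$. The scale $h$ can thus contribute a probability of order $1/\alpha(h)$ at a prescribed instant, and \eqref{P} says that these contributions are summable over dyadic scales.

\subsection{Reduction to a scalar equation}
Multiplying $\alpha$ by a constant larger than one strengthens \eqref{eq:planardiss} and does not affect \eqref{P} or \eqref{M}. We may therefore assume $\alpha(1)\ge1$.

Fix a smooth even function $v$ with $v(\xi)=\xi^2$ near $0$, $v(\xi)=|\xi|$ for $|\xi|\ge1$, and $v'>0$ on $(0,\infty)$. Let
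\[
a(\xi)=\alpha(2v(\xi))/v'(\xi),\qquad a(0)=0 .
\]
This function is odd, and $a(\xi)=\alpha(2\xi)$ for $\xi\ge1$. It is locally Lipschitz, since near the origin it equals $\alpha(2\xi^2)/(2\xi)$, whose derivative is essentially bounded. Fix also an even, locally Lipschitz function $g\ge1$ with
\[
g=1\ \text{ on }[-1,1],\qquad g(\xi)^2\ge(1+a(\xi))\,\xi^5\ \text{ for }\xi\ge2 .
\]
We work with the equation
\begin{equation}\label{eq:scalar}
\dd\xi=-a(\xi)\,\dd t+b(\xi,t)\,\varsigma\,\dd B .
\end{equation}
Call a locally Lipschitz function $b$ on $\R\times\Rp$ \emph{admissible} if it has three properties:
\begin{itemize}
\item $b=1$ for $|\xi|\le1$;
\item on each bounded time interval, $b$ vanishes for large $|\xi|$;
\item for each $K$, $b(\xi,t)=g(\xi)$ for all $|\xi|\le K$ once $t$ is large enough.
\end{itemize}
For admissible $b$, equation \eqref{eq:scalar} satisfies~\cite[Assumption~2.1]{MC}. Since $v''$ vanishes outside $[-1,1]$,
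\begin{equation}\label{eq:scalardiss}
\LL[v]\le-\alpha(2v)+C\varsigma^2 .
\end{equation}

\begin{lemma}[A decaying coordinate as a clock]\label{le:clock}
Let $b$ be admissible, and set $\Theta(y)=\int_{|y|}^1\dd w/a(w)$ for $y\neq0$. For $x=(\xi,y)$, define $V(x)=v(\xi)+v(y)$, $f(x)=(-a(\xi),-a(y))$, and
\[
G(x)=\big(b(\xi,\Theta(y)^+),0\big)\ \text{ if }y\ne0,\qquad G(\xi,0)=(g(\xi),0).
\]
Then $G$ is locally Lipschitz and \eqref{eq:planardiss} holds. If $y(0)\ne0$, the first coordinate solves \eqref{eq:scalar} with time shifted by $\Theta(y(0))$, as soon as the shifted time is nonnegative.
\end{lemma}

\begin{proof}
The function $\Theta$ is $C^1$ away from $0$. It tends to $\infty$ as $y\to0$, because $a$ is locally Lipschitz and $a(0)=0$. By admissibility, $G=(g(\xi),0)$ in a neighborhood of each point of the axis $y=0$, so $G$ is locally Lipschitz. As in \eqref{eq:scalardiss},
\[
\LL[V]\le-\alpha(2v(\xi))-\alpha(2v(y))+C\varsigma^2\le-\alpha(V)+C\varsigma^2.
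\]
Finally, $\frac{\dd}{\dd t}\Theta(y(t))=1$ along solutions with $y(0)\ne0$.
\end{proof}

It is thus enough to construct suitable admissible coefficients.

\subsection{Accumulation of excursions}
We first treat a single scale.

\begin{lemma}[Reaching and keeping one level]\label{le:capture}
For each $\varsigma\ne0$ there are $c,s_0>0$ with the following property. Let $\ell\ge2$ and suppose that $s=\ell/(8\alpha(4\ell))\ge s_0$. Suppose also that $b(\xi,t)=g(\xi)$ for $|\xi|\le\ell$ and $t\in[t_1,t_1+s]$, and that $b(\xi,t)=0$ for $|\xi|\ge2\ell$ and $t\in[t_1,t_1+2s]$. Then, for every value of $\xi(t_1)$,
\[
\PP\{|\xi(t_1+2s)|\ge\ell/2\}\ge c\,s/\ell .
\]
\end{lemma}

\begin{proof}
Take $t_1=0$. Let $S$ be the first time at which $|\xi|\ge\ell$, and let $\pi=\PP\{S\le s\}$. We first show that $\pi\ge cs/\ell$. We may assume $|\xi(0)|<\ell$. Up to time $S\wedge s$ the generator is $\mathcal A=-a\,\partial_\xi+\frac12\varsigma^2g^2\partial_\xi^2$. Define $\phi$ by $\phi(0)=0$ and
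\[
\phi'(\xi)=\int_0^\xi\frac{2}{\varsigma^2g(w)^2}\exp\Big(\int_w^\xi\frac{2a}{\varsigma^2g^2}\Big)\dd w .
\]
Then $\mathcal A\phi=1$. Since $\int_0^\infty(1+a)/g^2<\infty$, we also have $0\le\phi(\xi)\le C|\xi|$. For $0\le u\le s$, It\^o's formula gives
\begin{equation}\label{eq:hit}
u(1-\pi)\le\E[S\wedge u]\le\E[\phi(\xi(S\wedge u))]\le C\ell\pi+C\,\E\big[|\xi(u)|\mathbf 1_{\{S>u\}}\big].
\end{equation}
To control the last term, let $\omega(\xi)=\xi^2/(1+\xi^2)$. We have $a\omega'\ge0$, and $\omega''(\xi)\le-c\,\xi^{-4}$ for $|\xi|\ge2$. Hence $\mathcal A\omega\le C-c|\xi|$ on $\R$. Since $0\le\omega\le1$, it follows that
\[
\E\int_0^{S\wedge s}|\xi(u)|\,\dd u\le C(1+s).
\]
For $s\ge1$, averaging \eqref{eq:hit} over $u\in[0,s]$ therefore gives $\frac s2(1-\pi)\le C\ell\pi+C'$. Take $s_0=\max\{1,4C'\}$. Since $s\le\ell$, we obtain $\pi\ge s/(4C\ell+2s)\ge cs/\ell$.

Next, condition on the past at time $S\le s$, and assume by symmetry that $\xi(S)\ge\ell$. Above $2\ell$ the path follows the ODE $\dot\xi=-a(\xi)$. If it stays above $2\ell$ until time $2s$, there is nothing to prove. So we may start from a point of $[\ell,2\ell]$, after which $\xi\le2\ell$ up to time $2s$. Let $S'$ be the next time at which $\xi=\ell/2$. On $[\ell/2,2\ell]$ we have $a\le\alpha(4\ell)$, so optional stopping gives
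\[
\tfrac34\ell=\ell-2s\,\alpha(4\ell)\le\E[\xi(S'\wedge2s)]\le\tfrac12\ell+2\ell\,\PP\{S'>2s\}.
\]
Thus $S'>2s$ with conditional probability at least $1/8$, and the result follows.
\end{proof}

We now combine scales. Suppose that $\tau_1$ is unbounded. For $k\ge1$, let $h_k$ be the smallest $h\ge1$ with $h/\alpha(h)=8^k$. Then $\tau_1(h_k)=8^k$. Since $h_k=8^k\alpha(h_k)$, we have $h_k\ge8^k$ and $h_{k+1}\ge8h_k$. For every nonincreasing function $\psi:[1,\infty)\to\Rp$, splitting the integral at the points $h_k$ shows that
\begin{equation}\label{eq:series}
\int_1^\infty\psi\,\dd\tau_1<\infty\iff\sum_k8^k\psi(h_k)<\infty .
\end{equation}
Put $\ell_k=h_k/4$ and $s_k=\ell_k/(8\alpha(4\ell_k))=8^k/32$. We use coefficients of the form
\begin{equation}\label{eq:cutoff}
b(\xi,t)=g(\xi)\,\Big(1\wedge\big(2-|\xi|/\ell(t)\big)^+\Big),
\end{equation}
with $\ell(t)\ge2$ continuous and piecewise linear. Such a coefficient is admissible if $\ell(t)\to\infty$.

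For $2\le n\le n'$, an \emph{episode} $(n,n')$ consists of consecutive stages $k=n',n'-1,\dots,n$. Stage $k$ lasts $2s_k$. In its first half $\ell(t)=\ell_k$, and in its second half $\ell(t)$ decreases linearly to $\ell_{k-1}$.

\begin{lemma}[Tails at the end of an episode]\label{le:episode}
Let $T$ be the final time of an episode $(n,n')$ with $s_n\ge s_0$. Whatever the state at the beginning of the episode,
\[
\PP\{|\xi(T)|\ge h_k/16\}\ge1-\exp\Big(-c\sum_{j=k}^{n'}\frac{8^j}{h_j}\Big),\qquad n\le k\le n',
\]
where $c>0$ does not depend on $n$, $n'$ or $k$.
\end{lemma}

\begin{proof}
Say that stage $j$ succeeds if it ends with $|\xi|\ge\ell_j/2$. By Lemma~\ref{le:capture}, this has conditional probability at least $c\,8^j/h_j$ given the earlier stages. So the probability that some stage $j\ge k$ succeeds is at least the stated bound.

After stage $j$ the noise vanishes on $|\xi|\ge2\ell_{j-1}$, and hence on $|\xi|\ge\ell_j/4$. The remaining stages last less than $2s_j$ in total. The ODE needs at least $\ell_j/(4\alpha(h_j))=2s_j$ units of time to go from $\ell_j/2$ to $\ell_j/4$. A success at stage $j\ge k$ therefore implies $|\xi(T)|\ge\ell_j/4\ge h_k/16$.
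\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:nec}(i)]
By Lemma~\ref{le:tau}(ii) and \eqref{eq:series}, $\tau_1$ is unbounded and $\sum_j8^j/h_j=\infty$. For each $n\ge2$, choose $n'$ with $\sum_{j=n}^{n'}8^j/h_j\ge n$. Run these episodes one after another, and join them by unit intervals on which $\ell(t)$ is linear. Then $\ell(t)\to\infty$, so \eqref{eq:cutoff} is admissible, and it does not depend on $\varsigma$. Let $T_n$ be the final time of episode $(n,n')$. For any $\varsigma\ne0$ and any initial time and state, Lemma~\ref{le:episode} gives
\[
\PP\{|\xi(T_n)|\ge h_n/16\}\ge1-e^{-cn}\qquad\text{for all large }n .
\]
This proves the scalar statement. Lemma~\ref{le:clock} gives the planar one, with $t_n=T_n-\Theta(y(0))$.
\end{proof}

\subsection{Unbounded moments}
To account for the concave majorant in \eqref{M}, we add a short burst of noise. For $1\le L<R$, let $F_{L,R}$ be equal to $0$ on $[0,L)$, to the least concave majorant of $\Phi|_{[L,R]}$ on $[L,R]$, and to $\Phi(R)$ on $[R,\infty)$. This function is nondecreasing, and
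\begin{equation}\label{eq:env}
\lim_{R\to\infty}F_{L,R}(h)\ge\hP(h-L)\qquad\text{for }h>L .
\end{equation}
Indeed, $F_{L,R}(h)$ is nondecreasing in $R\ge h$. If $\hP$ is finite, the limit, shifted by $L$, is a concave majorant of $\Phi$. If $\hP\equiv\infty$, use $F_{L,R}(h)\ge\frac{h-L}{R-L}\Phi(R)$.

\begin{lemma}[A burst of noise attains the concave majorant]\label{le:burst}
Fix $\varsigma\ne0$, $1\le L<R$, the law of $\xi(T)$, and a compactly supported Lipschitz function $b_1(\xi)$. There are $\epsilon\in(0,1]$ and a Lipschitz function $b_2(\xi,t)$, vanishing outside $\{L\le|\xi|\le R\}\times[T,T+\epsilon]$, such that \eqref{eq:scalar} with $b=b_1+b_2$ satisfies
\[
\E[\Phi(|\xi(T+\epsilon)|)]\ge\E[F_{L,R}(|\xi(T)|)]-1 .
\]
\end{lemma}

\begin{proof}
Write $F=F_{L,R}$ and $\Phi_R(\xi)=\Phi(|\xi|\wedge R)$. Let $O$ be the open set of points with $L<|\xi|<R$ and $F(|\xi|)>\Phi(|\xi|)$, and let $\beta$ be the distance to $\R\setminus O$. Consider $\dd M=\varsigma\beta(M)\,\dd W$, where $W$ is a Brownian motion and $M(0)$ is distributed as $\xi(T)$.

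If $M(0)\notin O$, then $M$ is constant and $\Phi_R(M)\ge F(|M|)$. Otherwise $M$ is a bounded martingale in the closure of one component of $O$. It converges and has finite quadratic variation, so its limit is an endpoint of that component. On the closure of the component, $F(|\cdot|)$ is affine, and it equals $\Phi_R$ at the endpoints. In both cases $\E[\Phi_R(M(\infty))\mid M(0)]\ge F(|M(0)|)$. By bounded convergence there is $u>0$ with
\[
\E[\Phi_R(M(u))]\ge\E[F(|\xi(T)|)]-\tfrac12 .
\]

Take a Lipschitz function $\chi$ supported in $[0,1]$ with $\int\chi^2=u$, and set
\[
b_2(\xi,t)=\epsilon^{-1/2}\chi\big((t-T)/\epsilon\big)\beta(\xi).
\]
The process $s\mapsto\xi(T+\epsilon s)$ has the law of the solution of
\[
\dd X=-\epsilon\,a(X)\,\dd s+\varsigma\big(\sqrt\epsilon\,b_1(X)+\chi(s)\beta(X)\big)\dd W,\qquad 0\le s\le1 .
\]
For each initial value, $X$ stays in a compact interval that does not depend on $\epsilon$. By Gronwall's inequality, $X(1)$ converges in $L^2$, as $\epsilon\to0$, to its value for $\epsilon=0$. By a deterministic time change, that value is distributed as $M(u)$. Since $\Phi_R$ is bounded and continuous, the claim holds for small $\epsilon$.
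\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:nec}(ii)]
If \eqref{P} fails, the result follows from (i), so we assume \eqref{P}. Start \eqref{eq:scalar} at $\xi(0)=0$. We define $b$ inductively on consecutive blocks of time, indexed by all large $n$ and joined by unit intervals on which $b$ is given by \eqref{eq:cutoff} with $\ell(t)$ linear. In block $n$ we first use \eqref{eq:cutoff}, with $\ell(t)\ge n$, up to a time $T$ at which
\begin{equation}\label{eq:goal}
\E[F_{L,R}(|\xi(T)|)]\ge n\qquad\text{for some }R>L\ge n .
\end{equation}

Suppose first that $\hP\equiv\infty$. Take $L=n$ and keep $\ell(t)=2n$ for one unit of time. The noise is nondegenerate on $[-2n,2n]$, so $\PP\{|\xi(T)|\ge h\}>0$ for some $h>L$. By \eqref{eq:env}, \eqref{eq:goal} holds for large $R$.

Suppose now that $\hP$ is finite. Since \eqref{M} fails, $\tau_1$ is unbounded. By \eqref{eq:series} and Lemma~\ref{le:tau}(ii),
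\[
\sum_j\frac{8^j\hP(h_j)}{h_j}=\infty,\qquad\sum_j\frac{8^j}{h_j}<\infty .
\]
Run an episode $(n,n')$ and take $L=h_n/32$. Because the second series converges, Lemma~\ref{le:episode} gives $\PP\{|\xi(T)|\ge h_k/16\}\ge c'\sum_{j=k}^{n'}8^j/h_j$ for $n\le k\le n'$, with $c'$ independent of $n'$. As $F_{L,R}$ is nonnegative and nondecreasing, summation by parts yields
\[
\E[F_{L,R}(|\xi(T)|)]\ge c'\sum_{j=n}^{n'}\frac{8^j}{h_j}F_{L,R}(h_j/16).
\]
By \eqref{eq:env} and concavity, $\lim_{R\to\infty}F_{L,R}(h_j/16)\ge\hP(h_j/32)\ge\hP(h_j)/32$. Thus \eqref{eq:goal} holds if we choose first $n'$ and then $R$ large.

In either case, we end the block by holding $\ell(t)$ constant and adding the burst of Lemma~\ref{le:burst}. At the final time of the block, $\E[\Phi(|\xi|)]\ge n-1$. The resulting coefficient is admissible, since both $\ell(t)$ and $L$ tend to infinity. We have $\Phi(v(\xi))\ge\Phi(|\xi|)-\Phi(1)$, so the scalar statement follows. The planar one follows from Lemma~\ref{le:clock}, because $\Theta(1)=0$.
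\end{proof}

\begin{remark}[Consequences for earlier criteria]
Take $\alpha(r)=\log(1+r)$. The system in Theorem~\ref{th:nec}(i) has an NSS-Lyapunov function in the sense of~\cite[Def.~3.6]{CJS}. Yet no radially unbounded function of its state is bounded in probability, however small $\varsigma\ne0$ is. This contradicts~\cite[Th.~3.1]{CJS}. With $\varsigma$ regarded as the input, it also contradicts the criterion for stochastic input-to-state stability in the form used in~\cite[Sec.~V-A]{MNGPT}.

The proof in~\cite{CJS} partitions time by the successive exits from, and entrances to, one sublevel set. When the noise is nondegenerate on the boundary of that set, these stopping times coincide and do not exhaust the time axis. Our example has state-dependent noise, so it does not refute the conclusions of~\cite{CJS} about gradient dynamics with additive noise.\fin
\end{remark}

\section{Optimal tail bounds and noise gains}\label{sec:opt}

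We now turn to quantitative versions of these results. For convex rates,~\cite[Th.~3.6]{MC} has noise gain $\alpha^{-1}(2\sigma(\cdot))$ and an overshoot governed by $\dot y=-\alpha(y)/2$. Both factors of two can be removed.

\begin{proposition}[Convex rates]\label{pr:convex}
Let $V$ be noise-dissipative with a convex rate $\alpha$, and let $y$ solve $\dot y=-\alpha(y)$ with $y(0)=V(x_0)$. Then
\[
\E[V(x(t))]\le y(t-t_0)+\alpha^{-1}\big(\sigma(\|\Sigma\|_t)\big).
\]
\end{proposition}

\begin{proof}
Let $\kappa=\sigma(\|\Sigma\|_t)$ and $Y(s)=y(s-t_0)+\alpha^{-1}(\kappa)$. Since $\alpha$ is superadditive, $\dot Y\ge\kappa-\alpha(Y)$. Let $\lambda(s)$ be the right derivative of $\alpha$ at $Y(s)$. The drift of $V-Y$ is at most $\alpha(Y)-\alpha(V)\le-\lambda(V-Y)$. So $\exp(\int_{t_0}^s\lambda)\,(V-Y)$ is a local supermartingale on $[t_0,t]$. It is bounded below and starts at a nonpositive value, and hence has nonpositive expectation.
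\end{proof}

Fix $0<\kappa<\sup\alpha$, and let $\rho=\alpha^{-1}(\kappa)$ and $R>\rho$. The \emph{worst-case tail} $\Pi$ is the supremum of $\PP\{V(x(t))\ge R\}$ over all systems \eqref{eq:sde}, all functions $V$ as in Definition~\ref{def:diss} with rate $\alpha$ and $\sigma(|\Sigma|)\le\kappa$, all $x_0$ with $V(x_0)=0$, and all $t$. As in~\cite{MC}, inequality \eqref{eq:diss} is required for the given $\Sigma$. Set
\[
A=\frac{\kappa\,\tau_\rho(R)}{R},\qquad
J=\int_R^\infty\frac{\kappa\,\dd h}{h\,\alpha(h)},\qquad
J^*=\int_R^\infty\frac{\kappa\,\dd h}{h\,(\alpha(h)-\kappa)} .
\]

\begin{theorem}[Worst-case tail]\label{th:tail}
If $\alpha\in\K$ is locally Lipschitz, then
\begin{equation}\label{eq:twosided}
\max\{A,\,1-e^{-J^*}\}\le\Pi\le\min\{1,\,2A+J\},
\end{equation}
and the two bounds differ by a factor less than four. Moreover:
\begin{enumerate}
\item if $\alpha$ is convex, then $\Pi=\alpha^{-1}(\kappa)/R$;
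\item if $\alpha$ is concave, then $\Pi=1-e^{-J^*}$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Upper bounds.} Markov's inequality, \eqref{eq:trunc}, \eqref{eq:fubini} and Lemma~\ref{le:tau}(i) give $\Pi\le\rho/R+A+J$. Also $\rho/R\le A$, since $\rho=\kappa\tau_\rho(\rho)$. The factor four follows from $J\le J^*$ and $1\wedge J\le\frac e{e-1}(1-e^{-J})$. If $\alpha$ is convex, then $A=\rho/R$, and Proposition~\ref{pr:convex} gives $\Pi\le A$.

If $\alpha$ is concave, let $H$ solve $\dot H=\kappa-\alpha(H)$ with $H(t)=R$. This solution exists on $[t_0,t]$ because $\alpha$ grows at most linearly. Put $Z=V/H$. On $\{Z\le1\}$ we have $\alpha(V)\ge Z\alpha(H)$, so the drift of $Z$ is at most $\kappa(1-Z)/H$. By \eqref{eq:tanaka}, $\exp(\int_{t_0}^s\kappa/H)\,(1-Z)^+$ is a bounded submartingale, and it starts at $1$. Hence
\[
\PP\{V(x(t))<R\}\ge\E[(1-Z(t))^+]\ge\exp\Big(-\int_{t_0}^t\frac\kappa H\Big)\ge e^{-J^*}.
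\]

\emph{A family of lower bounds.} Let $0<\delta<\rho$. Let $H:[0,T]\to[\rho,\infty)$ be continuous and piecewise $C^1$, with $\dot H\ge\kappa-\alpha(H)$ and $H(T)>R+\delta$. Define $m$ by
\begin{equation}\label{eq:m}
\frac{\dd}{\dd t}\big[(H-\delta)m\big]=\kappa-(1-m)\alpha(\delta)-m\,\alpha(H),\qquad m(0)=0 .
\end{equation}
We claim that $\Pi\ge m(T)$. Extend $H$ by constants outside $[0,T]$, take $\Sigma\equiv1$ and $\sigma(r)=\kappa r$, and consider
\[
\dd\xi=\big(\kappa-\operatorname{sgn}(\xi)\,\alpha(|\xi|)\big)\dd t+N(\xi-\delta)^+(H(t)-\xi)^+\dd B .
\]
Let $V$ be even, convex and $C^2$, with $V(0)=0$ and $V'=1$ on $[\delta,\infty)$. Then $|\xi|-\delta\le V(\xi)\le|\xi|$. The noise vanishes wherever $V''\ne0$, and inspecting the cases $|\xi|\le\delta$ and $|\xi|\ge\delta$ gives
\[
\LL[V]\le\kappa-\alpha(|\xi|)\le\kappa-\alpha(V).
\]
Start from $\xi=0$, at the time $t_0<0$ for which the initially noiseless motion reaches $\delta$ at time $0$. There is no noise outside $(\delta,H)$, so comparison for ODEs gives $\delta\le\xi\le H$ on $[0,T]$.

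Let $Z=(\xi-\delta)/(H-\delta)\in[0,1]$. It\^o's formula for $\xi^2$ gives $N^2\,\E\int_0^TZ^2(1-Z)^2\,\dd t\le C$, with $C$ independent of $N$. Therefore
\begin{equation}\label{eq:occ}
\int_0^T\E[Z(1-Z)]\,\dd t\le C/N .
\end{equation}
Since $\alpha$ is locally Lipschitz, $|\alpha(\xi)-(1-Z)\alpha(\delta)-Z\alpha(H)|\le CZ(1-Z)$. Now $\frac{\dd}{\dd t}\E[\xi]=\kappa-\E[\alpha(\xi)]$, so $\E[Z]$ solves \eqref{eq:m} up to an error whose $L^1$ norm is $O(1/N)$. Thus $\E[Z]\to m$ uniformly as $N\to\infty$, and in particular $0\le m\le1$.

By \eqref{eq:occ}, there are times $t_N\to T$ at which $\E[Z(1-Z)]\to0$. At those times, for each $\eta\in(0,1)$,
\[
\PP\{Z\ge1-\eta\}\ge\E[Z]-\eta^{-1}\E[Z(1-Z)]\longrightarrow m(T).
\]
For small $\eta$ and large $N$, this event implies $V\ge(1-\eta)(H(t_N)-\delta)\ge R$. The claim follows.

\emph{Two choices of $H$.} First, let $\dot H=\kappa-\alpha(H)$, with $H$ running from a large value $H_0$ down to $R+2\delta$. Then \eqref{eq:m} becomes $(H-\delta)\dot m=(1-m)(\kappa-\alpha(\delta))$, so
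\[
m(T)=1-\exp\Big(-\int_{R+2\delta}^{H_0}\frac{(\kappa-\alpha(\delta))\,\dd h}{(h-\delta)(\alpha(h)-\kappa)}\Big).
\]
Letting $H_0\to\infty$ and $\delta\to0$ gives $\Pi\ge1-e^{-J^*}$.

Second, choose $w\in[\rho,R]$ with $w/\alpha(w)=\tau_\rho(R)$. Keep $H=w$ for a long time, so that $m$ approaches $(\kappa-\alpha(\delta))/(\alpha(w)-\alpha(\delta))$. Then raise $H$ linearly to $R+2\delta$ in a time $\epsilon$. By \eqref{eq:m}, this changes $(H-\delta)m$ by $O(\epsilon)$. Letting $\epsilon\to0$ and then $\delta\to0$ gives $\Pi\ge\kappa w/(\alpha(w)R)=A$. This proves \eqref{eq:twosided} and, with the upper bounds above, (i) and (ii).
\end{proof}

\begin{remark}[Optimality of the noise gain]
For convex $\alpha$, Theorem~\ref{th:tail}(i) and Markov's inequality show that $\E[V(x(t))]$ can be arbitrarily close to $\alpha^{-1}(\kappa)$ when $V(x_0)=0$. The noise gain in Proposition~\ref{pr:convex} therefore cannot be lowered.\fin
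\end{remark}

\section{Conclusions}\label{sec:concl}

We have characterized the locally Lipschitz rates for which a dissipation inequality certifies noise-to-state stability, by condition \eqref{P} in probability and by condition \eqref{M} for generalized moments. The class of valid rates is much larger than the convex one, but it is strictly smaller than $\Kinf$. These are statements about the certificate: a particular system may be NSS even though one of its Lyapunov functions has a rate that violates \eqref{P}. We have not addressed whether every NSS system admits a function whose rate satisfies \eqref{P}. The exact worst-case tail for rates that are neither convex nor concave also remains to be determined.

\appendix
\section{Separation of overshoot and noise gains}

The following elementary fact is used in the proof of Theorem~\ref{th:main}.

\begin{lemma}[Existence of comparison functions]\label{le:KL}
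Let $U(r,s,\kappa)\ge0$, defined on $\Rp^3$, be nondecreasing in $r$ and $\kappa$ and nonincreasing in $s$. Let $\psi\in\K$, and let $\theta_0:\Rp\to\Rp$ be nondecreasing with $\lim_{\kappa\downarrow0}\theta_0(\kappa)=0$. Suppose that $U\le\psi(r)+\theta_0(\kappa)$ and $\lim_{s\to\infty}U\le\theta_0(\kappa)$. Then $U\le\mu(r,s)+\theta(\kappa)$ for some $\mu\in\KL$ and $\theta\in\Kinf$.
\end{lemma}

\begin{proof}
The function $\theta_1(\kappa)=\kappa+\int_2^3\theta_0(u\kappa)\,\dd u$ is of class $\Kinf$ and satisfies $\theta_1(\kappa)\ge\theta_0(2\kappa)$. Put $\theta=2\theta_1$ and
\[
\mu_0(r,s)=\sup_{\kappa\ge0}\big(U(r,s,\kappa)-\theta(\kappa)\big)^+\le\psi(r).
\]
We check that $\mu_0(r,s)\to0$ as $s\to\infty$. Fix $r$ and $\epsilon>0$, and choose $\kappa_0>0$ with $\theta_0(\kappa_0)<\epsilon$. Values of $\kappa$ with $\theta_1(\kappa)\ge\psi(r)$ contribute zero to the supremum. For $\kappa\le\kappa_0$ we have $U\le U(r,s,\kappa_0)<\epsilon$ when $s$ is large. The remaining values are covered by finitely many intervals $[\kappa_i,2\kappa_i]$. On each of them,
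\[
U-\theta\le U(r,s,2\kappa_i)-\theta_0(2\kappa_i)<\epsilon
\]
when $s$ is large. Finally, $\mu_0$ is nondecreasing in $r$ and nonincreasing in $s$. It is therefore dominated by the class $\KL$ function
\[
\mu(r,s)=re^{-s}+\int_1^2\!\!\int_0^1\mu_0\big(ur,(s-w)^+\big)\,\dd w\,\dd u .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{CJS} L.~Cui, Z.-P.~Jiang, and E.~D.~Sontag, \emph{Small-covariance noise-to-state stability of stochastic systems and its applications to stochastic gradient dynamics}, arXiv:2509.24277, version of September 2025.

\bibitem{DK} H.~Deng and M.~Krsti\'c, \emph{Output-feedback stabilization of stochastic nonlinear systems driven by noise of unknown covariance}, Systems Control Lett., 39 (2000), pp.~173--182.

\bibitem{DKW} H.~Deng, M.~Krsti\'c, and R.~J.~Williams, \emph{Stabilization of stochastic nonlinear systems driven by noise of unknown covariance}, IEEE Trans. Automat. Control, 46 (2001), pp.~1237--1253.

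\bibitem{DFMS} R.~Douc, G.~Fort, E.~Moulines, and P.~Soulier, \emph{Practical drift conditions for subgeometric rates of convergence}, Ann. Appl. Probab., 14 (2004), pp.~1353--1377.

\bibitem{GC} A.~Ganguly and D.~Chatterjee, \emph{Moment stability of stochastic processes with applications to control systems}, arXiv:2206.00200, 2022.

\bibitem{KP} A.~Kulik and I.~Pavlyukevich, \emph{Moment bounds for dissipative semimartingales with heavy jumps}, arXiv:2004.12449, 2020.

\bibitem{LZJ} S.-J.~Liu, J.-F.~Zhang, and Z.-P.~Jiang, \emph{A notion of stochastic input-to-state stability and its application to stability of cascaded stochastic nonlinear systems}, Acta Math. Appl. Sin. Engl. Ser., 24 (2008), pp.~141--156.

\bibitem{MC} D.~Mateos-N\'u\~nez and J.~Cort\'es, \emph{$p$th moment noise-to-state stability of stochastic differential equations with persistent noise}, SIAM J. Control Optim., 52 (2014), pp.~2399--2421; revised version, arXiv:1501.05008.

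\bibitem{MNGPT} R.~H.~Moldenhauer, D.~Ne\v{s}i\'c, M.~Granzotto, R.~Postoyan, and A.~R.~Teel, \emph{On robustness, input-to-state stability and backstepping for stochastic differential equations}, arXiv:2607.09127, 2026.

\bibitem{PR} R.~Pemantle and J.~S.~Rosenthal, \emph{Moment conditions for a sequence with negative drift to be uniformly bounded in $L^r$}, Stochastic Process. Appl., 82 (1999), pp.~143--155.

\bibitem{RY} D.~Revuz and M.~Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer, Berlin, 1999.

\bibitem{SW} E.~D.~Sontag and Y.~Wang, \emph{On characterizations of the input-to-state stability property}, Systems Control Lett., 24 (1995), pp.~351--359.

\end{thebibliography}

\end{document}
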